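# Existence and the sharp uniqueness threshold for the growth–coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth–coagulation equation for kernels with a singularity of order $\beta$ at small sizes and at most linear growth at large sizes. Existence was known for data with finite moments of orders $-2\beta$ and $1$, and uniqueness for data with finite moments of orders $-2\beta$ and $2$. We prove existence with moments of orders $-(\beta-1)_+$ and $1$, for a larger class of growth rates. For $\beta>0$ and $p,q\ge1$, we prove that finite moments of orders $-q\beta$ and $p$ guarantee uniqueness if and only if
$$p\ge \tfrac32,\qquad q\ge2,\qquad \tfrac1p+\tfrac1q\le1 .$$
For Smoluchowski's equation with $K(x,y)\le C(1+x+y)$ and integrable data, a moment of order $3/2$ gives uniqueness, and no lower moment does.

## 1. Introduction

### 1.1 Setting

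We consider
$$\partial_tc+\partial_v(gc)=Q(c),\qquad c(0)=c_0\ge0,\qquad v>0,\tag{1}$$
where
$$Q(c)(v)=Q^+(c)(v)-c(v)\int_0^\infty K(v,y)c(y)\,dy,\qquad Q^+(c)(v)=\frac12\int_0^vK(v-y,y)c(v-y)c(y)\,dy .$$
The kernel $K$ is measurable, symmetric and non-negative. Fix $\beta\ge0$ and put
$$a(v)=\max(1,v^{-\beta}),\qquad b(v)=\max(v,v^{-\beta}),\qquad \gamma=(\beta-1)_+ .$$
We use the following assumptions.

- **(K)** $K(x,y)\le k\,a(x)b(y)$ for $0<x\le y$.
- **(K₀)** $K$ is bounded on compact subsets of $(0,\infty)^2$, and the bound in (K) holds when $y\ge\max(1,x)$.
- **(G)** $g$ is continuous on $[0,\infty)\times(0,\infty)$, is Lipschitz in $v$ on each compact subset, and satisfies $0\le g(t,v)\le A(1+v)$.

For $\beta>0$, (K) is the kernel assumption of [GLS], up to the value of $k$. For $\beta=0$ it means $K\le C(1+x+y)$. The weaker assumption (K₀) allows an arbitrary singularity when both particles are small. Assumption (G) allows, for example, $g=v^{1/3}$, $g=v^{2/3}$ and $g=1$.

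Write $\langle\phi,u\rangle=\int_0^\infty\phi u\,dv$, $M_\alpha(u)=\langle v^\alpha,u\rangle$ and $L^1_{\alpha,p}=L^1((v^\alpha+v^p)dv)$. Let $\Delta=\{0<x<y\}$ and $\tilde\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y)$. We abbreviate $K(x,y)c(s,x)c(s,y)$ to $Kcc$.

**Definition.** A *weak solution* on $[0,T]$ is a non-negative measurable map $c:[0,T]\to L^1$ such that
$$\sup_{t\le T}\langle1+v,c(t)\rangle<\infty,\qquad \int_0^T\!\!\iint_\Delta Kcc<\infty,$$
and, for all $t\le T$ and $\phi\in W^{1,\infty}(0,\infty)$,
$$\langle\phi,c(t)\rangle=\langle\phi,c_0\rangle+\int_0^t\langle g\phi',c\rangle\,ds+\int_0^t\!\!\iint_\Delta\tilde\phi\,Kcc .\tag{2}$$
It is *global* if this holds for every $T$.

Identity (2) includes the condition that no particles enter at $v=0$. In [GLS], a weak solution is a non-negative, weakly continuous map into $L^1_{-\beta,1}$ satisfying (2). Under (K), every such map is a weak solution in our sense.

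### 1.2 Previously known results

Giri, Laurençot and Si [GLS] assume (K), $g\ge0$, $g(t,0)=0$, and that $\partial_vg$ and $\partial_v^2g$ are bounded. They prove existence for $c_0\in L^1_{-2\beta,1}$. For $c_0\in L^1_{-2\beta,2}$, they prove uniqueness among solutions bounded in that space. For $g=0$, existence in $L^1_{-2\beta,1}$ and mass conservation are due to Barik, Giri and Laurençot [BGL]. Related models with fragmentation are treated in [BL, SG].

For $g=0$ and $K(x,y)\le\varphi(x)\varphi(y)$ with $\varphi$ continuous and sublinear, Norris [N] proves local well-posedness when $\langle\varphi^2,c_0\rangle<\infty$. For the class (K), this again requires $L^1_{-2\beta,2}$. For the discrete equation with $K(i,j)\le i+j$, existence is due to Ball and Carr [BC], and uniqueness with a finite second moment to Heilmann [H]. Fewer moments are known to suffice for smaller classes of kernels, for example under slower growth [BC, N] or bounds on derivatives [FL].

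Norris [N] also gives an example of non-uniqueness. Its initial total collision rate is infinite. It therefore does not address kernels $K\le C(1+x+y)$ with data of finite number and mass.

### 1.3 New results

**Theorem 1 (existence).** *Assume (K₀) and (G), and let $0\le c_0\in L^1_{-\gamma,1}$. Then (1) has a global weak solution that is weakly continuous in $L^1_{0,1}$. If $c_0\in L^1_{-\alpha,1}$ for some $\alpha\ge0$, this solution is also weakly continuous in $L^1_{-\alpha,1}$. Every weak solution with datum $c_0$ satisfies*
$$M_1(c(t))=M_1(c_0)+\int_0^t\langle g,c\rangle\,ds .\tag{3}$$

For $\beta\le1$, finite number and mass thus suffice. Taking $\alpha=\beta$ gives solutions in the sense of [GLS] for all non-negative data in $L^1_{-\beta,1}$. Taking $\alpha=2\beta$ recovers their existence theorem.

**Theorem 2 (uniqueness).** *Assume (K) and (G). Let $3/2\le p\le2$ and $q=p/(p-1)$. For each $0\le c_0\in L^1_{-q\beta,p}$, there is exactly one weak solution on each interval $[0,T]$. Solutions $f,h$ with data $f_0,h_0$ in this space satisfy*
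$$\sup_{t\le T}\|f(t)-h(t)\|_{L^1_{-\beta,1}}^2\le C\,\|f_0-h_0\|_{L^1_{-\beta,p-1}},$$
*where $C$ depends only on $A,k,\beta,p,T$ and a bound for the data in $L^1_{-q\beta,p}$.*

**Theorem 3 (non-uniqueness).** *Let $g=0$ and $p,q\ge1$. Suppose that one of the following holds:*

- *(a) $\beta\ge0$ and $p<3/2$;*
- *(b) $\beta>0$ and $q<2$;*
- *(c) $\beta>0$ and $1/p+1/q>1$.*

*Then there is a kernel $K\in C^\infty((0,\infty)^2)$ satisfying (K) for which (1) has two global weak solutions with the same datum. Both conserve mass and belong to $C([0,\infty);L^1_{-q\beta,p})$. They differ at every $t>0$.*

*In case (a), one example works for all $p<3/2$. It has $K(x,y)\le x+y$ and $c_0=0$ on $(0,1)$.*

The spaces $L^1_{-q\beta,p}$ decrease as $p$ and $q$ increase, so Theorems 2 and 3 give a complete classification.

**Corollary.** *Let $p,q\ge1$ and $\beta>0$. Uniqueness holds for all $K,g$ satisfying (K), (G) and all $0\le c_0\in L^1_{-q\beta,p}$ if and only if*
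$$p\ge3/2,\qquad q\ge2,\qquad 1/p+1/q\le1 .$$
*For $\beta=0$, it holds if and only if $p\ge3/2$.*

The uniqueness theorem of [GLS] corresponds to the corner $p=q=2$. Section 6 gives consequences for the discrete equation.

The exponent $3/2$ has an informal explanation. A particle of size $Z$ may collide about $Z$ times per unit time, so it can detect a relative change of order $Z^{-1/2}$ in the small particles. Particles of size about $Z$ may carry mass of order $Z^{1-p}$, which is also the relative change they can cause. This feedback can amplify perturbations when $p<3/2$.

## 2. Transport and moments

In Sections 2–4 we assume (G). Let $\omega_\delta$ be the continuous function equal to $1$ on $(0,\delta]$, equal to $0$ on $[2\delta,\infty)$, and affine in between.

For $t\ge s\ge0$ and $v>0$, let $Y(t;s,v)$ solve $\partial_tY=g(t,Y)$ with $Y(s;s,v)=v$. Then
$$v\le Y,\qquad 1+Y\le e^{A(t-s)}(1+v).$$
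The flow is locally Lipschitz, and $Y(t;s,\cdot)$ is increasing and locally bi-Lipschitz. Define the push-forward $S(t,s)$ by
$$\langle\phi,S(t,s)u\rangle=\langle\phi(Y(t;s,\cdot)),u\rangle .$$
It is a positive linear isometry of $L^1$ into itself, and $S(t,s)S(s,\tau)=S(t,\tau)$. It acts by a change of variable followed by multiplication by a non-negative Jacobian factor. This gives two further properties.

- **(S1)** $S(t,s)$ commutes with the pointwise application of any positively $1$-homogeneous function of several variables.
- **(S2)** If $u=0$ on $(0,\delta)$, then so is $S(t,s)u$, and $\|S(t,s)u\|_{L^\infty(0,R)}\le C_{\delta,R,T}\|u\|_{L^\infty(0,R)}$ for $s\le t\le T$.

**Lemma 4.** *Let $0\le u_0\in L^1$ and $F\in L^1((0,T)\times(0,\infty))$. Let $u\ge0$ be measurable with $\sup_{t\le T}\langle1+v,u(t)\rangle<\infty$. The identity*
$$\langle\phi,u(t)\rangle=\langle\phi,u_0\rangle+\int_0^t\big(\langle g\phi',u\rangle+\langle\phi,F\rangle\big)ds\tag{4}$$
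*holds for all $t\le T$ and $\phi\in W^{1,\infty}$ if and only if, for all $t\le T$,*
$$u(t)=S(t,0)u_0+\int_0^tS(t,s)F(s)\,ds .\tag{5}$$

*Proof.* Assume (5). Let $\phi\in C^1\cap W^{1,\infty}$ be constant for large $v$. For $f\in L^1$, the characteristic equation gives
$$\langle\phi,S(t,s)f\rangle=\langle\phi,f\rangle+\int_s^t\langle g(\tau)\phi',S(\tau,s)f\rangle\,d\tau .$$
Apply this to each term of (5) and use Fubini's theorem to get (4). A general $\phi$ follows by approximation, since $gu$ is integrable.

Now assume (4). It extends to products $\chi(s)\phi(v)$ by the product rule, and to $C^1$ test functions compactly supported in $[0,t]\times(0,\infty)$ by density. By mollification it extends to Lipschitz functions with such support.

Fix $\phi\in C^1_c(0,\infty)$ and let $\psi(s,v)=\phi(Y(t;s,v))$, so that $\partial_s\psi+g\partial_v\psi=0$ a.e. Test with $(1-\omega_\delta)\psi$. The term containing $\omega_\delta'$ is bounded by $\|\phi\|_\infty$ times
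$$\int_0^t\langle g|\omega_\delta'|,u\rangle\,ds\le\langle\omega_\delta,u_0\rangle+\int_0^t\langle\omega_\delta,|F|\rangle\,ds,$$
where we used (4) for $\omega_\delta$. This tends to $0$ with $\delta$. In the limit we obtain (5) tested against $\phi$. ∎

Let $\mathcal J$ be the set of convex $j\in C^1([0,\infty))$ with $j(0)=j'(0)=0$ and $j'$ concave. It contains $v^p$ for $1<p\le2$.

**Lemma 5.** *Assume (K₀), and let $c$ be any weak solution on $[0,T]$ with $c_0\in L^1_{-\gamma,1}$.*

1. *If $\phi\in W^{1,\infty}$ is non-negative and non-increasing, then*
$$\langle\phi,c(t)\rangle+\int_0^t\!\!\iint_\Delta\phi(x)Kcc\le\langle\phi,c_0\rangle .\tag{6}$$
*The same holds for $\phi=v^{-\alpha}$ and $\phi=v^{-\alpha}\omega_\delta$, for every $\alpha\ge0$.*
2. *Identity (3) holds, and $\langle1+v,c(t)\rangle\le e^{At}\langle1+v,c_0\rangle$.*
3. *If $j\in\mathcal J$ and $\langle j,c_0\rangle<\infty$, then $\sup_{t\le T}\langle j,c(t)\rangle$ is bounded in terms of $A$, $k$, $T$, $j'(1)$, $\langle j,c_0\rangle$ and $\|c_0\|_{L^1_{-\gamma,1}}$.*

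*Proof.* For part 1, use $g\phi'\le0$ and $\tilde\phi(x,y)\le-\phi(x)$ in (2). The unbounded weights follow by truncation and monotone convergence.

Since $xa(x)\le x+x^{-\gamma}$, we have on $\Delta$
$$xK\le K\mathbf 1_{y<1}+k(x+x^{-\gamma})y .$$
By part 1, $xKcc$ is therefore integrable on $(0,T)\times\Delta$. Let $\phi\ge0$ be Lipschitz with $\phi(0)=0$. Then $\phi_R=\min(\phi,R)$ satisfies $|\tilde\phi_R|\le2\operatorname{Lip}(\phi)\,x$, so (2) holds for $\phi$ by dominated convergence. Taking $\phi=v$ gives (3). Gronwall's lemma then gives the rest of part 2.

For $j\in\mathcal J$, the concavity of $j'$ gives $vj'(v)\le2j(v)$ and
$$\tilde j(x,y)=\int_0^x\big(j'(y+z)-j'(z)\big)dz\le xj'(y).$$
Hence
$$gj'\le Aj'(1)+4Aj,\qquad K\tilde j\le j'(1)K+2k(x+x^{-\gamma})j(y)\quad\text{on }\Delta .$$
Apply these inequalities to the Lipschitz function $j_R\in\mathcal J$ defined by $j_R'=\min(j',R)$. By (6), $\int_0^T\iint_\Delta Kcc\le M_0(c_0)$, so
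$$\langle j_R,c(t)\rangle\le\langle j,c_0\rangle+(1+AT)j'(1)M_0(c_0)+\int_0^t\big(4A+2k\langle v+v^{-\gamma},c\rangle\big)\langle j_R,c\rangle\,ds .$$
Use parts 1 and 2 and Gronwall's lemma, and let $R\to\infty$. ∎

## 3. Proof of Theorem 1

We use Stewart's weak compactness method [S]. The new point is Step 2, which proves uniform integrability without any negative moment.

**Step 1: bounded kernels.** This step follows [GLS, Theorem 4.1]. Let $K_n=\min(K,n)$, with associated operators $Q_n$ and $Q_n^+$, and let $\mu=nM_0(c_0)$. Consider measurable maps $u:[0,\tau]\to L^1$ such that
$$u\ge0,\qquad M_0(u(t))\le M_0(c_0),\qquad\langle1+v,u(t)\rangle\le e^{At}\langle1+v,c_0\rangle .$$
They form a complete metric space for the distance $\sup_t\|u_1(t)-u_2(t)\|_1$. For such $u$ we have $Q_n(u)+\mu u\ge0$, $\langle1,Q_n(u)\rangle\le0$ and $\langle v,Q_n(u)\rangle=0$. Therefore
$$u\longmapsto e^{-\mu t}S(t,0)c_0+\int_0^te^{-\mu(t-s)}S(t,s)\big(Q_n(u)+\mu u\big)(s)\,ds$$
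maps this space into itself. It is a contraction for some $\tau>0$ depending only on $\mu$.

Iterating in time, and applying Lemma 4 to $e^{\mu t}u$, gives a global weak solution $c_n$ for the kernel $K_n$ and the datum $c_0$. Lemma 5 applies to $c_n$ uniformly in $n$.

The refined de la Vallée Poussin theorem (see [L]) states that, for $0\le c_0\in L^1_{0,1}$, there is $j\in\mathcal J$ with $j(v)/v\to\infty$ and $\langle j,c_0\rangle<\infty$. Consequently,
$$\lim_{R\to\infty}\ \sup_n\ \sup_{t\le T}\int_R^\infty vc_n(t,v)\,dv=0 .\tag{7}$$

**Step 2: uniform integrability.** Fix $\varepsilon>0$. Choose $\delta>0$ and a bounded function $z_0$ that vanishes on $(0,\delta)$, with $0\le z_0\le c_0$ and $\|c_0-z_0\|_1\le\varepsilon$. Put
$$\lambda(t,x)=\int_0^\infty K_n(x,y)c_n(t,y)\,dy\le\mu .$$
The map
$$z\longmapsto e^{-\mu t}S(t,0)z_0+\int_0^te^{-\mu(t-s)}S(t,s)\big(Q_n^+(z)+(\mu-\lambda)z\big)(s)\,ds$$
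is order preserving on non-negative functions. It sends $c_n$ to a function at most $c_n$, and it preserves vanishing on $(0,\delta)$. Its iterates starting from $0$ thus increase to a fixed point $z$ with $0\le z\le c_n$ and $z=0$ on $(0,\delta)$.

By Lemma 4, $z$ satisfies (4) and (5) with source $Q_n^+(z)-\lambda z$. Taking $\phi=1$ gives
$$\frac d{dt}M_0(c_n-z)=-\frac12\iint_{(0,\infty)^2}K_n(x,y)\,(c_n-z)(x)\,(c_n-z)(y)\,dx\,dy\le0 .$$
Hence $\|c_n(t)-z(t)\|_1\le\varepsilon$.

We also have $z(t)\le S(t,0)z_0+\int_0^tS(t,s)Q_n^+(z)\,ds$ and, for $R\ge2\delta$,
$$\|Q_n^+(z)\|_{L^\infty(0,R)}\le\Big(\sup_{[\delta,R]^2}K\Big)M_0(c_0)\,\|z\|_{L^\infty(0,R-\delta)} .$$
By (S2) and induction over $R=\delta,2\delta,\dots$, we get $\|z(t)\|_{L^\infty(0,R)}\le C_{\varepsilon,R,T}$ for $t\le T$, uniformly in $n$. For every measurable $E\subset(0,R)$, it follows that
$$\int_Ec_n(t,v)\,dv\le\varepsilon+C_{\varepsilon,R,T}|E| .$$
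By (7) and the Dunford–Pettis theorem, $\{c_n(t):n\ge1,\ t\le T\}$ is relatively weakly compact in $L^1$.

**Step 3: passage to the limit.** By (6),
$$\int_0^T\!\!\iint_{\Delta\cap\{x<\delta\}}K_nc_nc_n\le\int_0^{2\delta}c_0\,dv .\tag{8}$$
On $\Delta\cap\{x\ge\delta\}$ we have $K\le C_\delta(1+y)$. So for $\phi\in W^{1,\infty}$ and $s,t\le T$,
$$|\langle\phi,c_n(t)-c_n(s)\rangle|\le3\|\phi\|_\infty\int_0^{2\delta}c_0\,dv+C_{\delta,\phi,T}|t-s| .$$
Thus the functions $\langle\phi,c_n(\cdot)\rangle$ are equicontinuous. Uniform integrability and tightness extend this to all $\phi\in L^\infty$. By the Arzelà–Ascoli theorem, (7) and a diagonal argument, a subsequence converges weakly in $L^1_{0,1}$, locally uniformly in time. The limit $c$ is non-negative and weakly continuous.

The linear terms in (2) converge. On $[\delta,R]^2$, the kernel $K$ is bounded and equals $K_n$ for large $n$. Moreover, $c_n(s)\otimes c_n(s)\rightharpoonup c(s)\otimes c(s)$ in $L^1$ for each $s$. So the collision integrals over $\Delta\cap[\delta,R]^2$ converge. In particular, $\int_0^T\iint_\Delta Kcc\le M_0(c_0)$.

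By (8) and (7), the rest of the collision integral is uniformly small if we first take $\delta$ small and then $R$ large. Hence $c$ is a weak solution.

Identity (3) is part of Lemma 5. If $c_0\in L^1_{-\alpha,1}$, then (6) gives $\int_0^\delta v^{-\alpha}c(t)\,dv\le\int_0^{2\delta}v^{-\alpha}c_0\,dv$. This yields weak continuity in $L^1_{-\alpha,1}$. ∎

## 4. Proof of Theorem 2

We replace the usual weighted $L^1$ distance by a weighted form of the *triangular discrimination*. This is a standard statistical divergence, comparable to the squared Hellinger distance (see [T]). For $F,H\ge0$, set
$$\Phi(F,H)=\frac{(F-H)^2}{F+H},\qquad\Phi(0,0)=0 .$$
For $r\in[-1,1]$, define the linear form
$$\ell_r(F,H)=2r(F-H)-r^2(F+H).$$
The function $\Phi$ is Lipschitz and $1$-homogeneous on $[0,\infty)^2$. Away from the origin, its differential is $\ell_r$ with $r=(F-H)/(F+H)$. For every $r$,
$$\Phi(F,H)-\ell_r(F,H)=(F+H)\Big(\frac{F-H}{F+H}-r\Big)^2\ge0 .\tag{9}$$

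Let $f,h$ be weak solutions with data in $L^1_{-q\beta,p}$. Put $\rho=f+h$ and $r=(f-h)/\rho$, with $r=0$ where $\rho=0$. Define
$$w(v)=\max(v^{-\beta},v^{p-1}),\qquad \mathcal H(t)=\langle w,\Phi(f(t),h(t))\rangle=\langle w,\rho r^2\rangle .$$
Then $2\le q\le3$ and
$$1\le a\le w,\qquad v\le b\le w^{q-1},\qquad w^q=\max(v^{-q\beta},v^p).\tag{10}$$
By Lemma 5, $\langle w^q,\rho(t)\rangle$ is bounded on $[0,T]$ in terms of the data.

**Step 1: the weights.** For $(x,y)\in\Delta$, write $W=w(x)$ and $W_*=w(y)$. By (10), $K\le kWW_*^{q-1}$. Hence
$$KW_*\le kWW_*^q,\qquad KW\le\begin{cases}kW^qW_*&\text{if }W_*\le W,\\ k(WW_*)^{(q+1)/2}&\text{if }W\le W_* .\end{cases}\tag{11}$$
The first case uses $q\ge2$, and the second uses $q\le3$.

Next, $w(x+y)-W_*\le xW_*/b(y)$. For $y\ge1$, this follows from the concavity of $v^{p-1}$. For $y<1$, the left side is at most $x$, and $W_*=b(y)$. Since (10) gives $x\le\min(W,W_*)^{q-1}$, we obtain
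$$K\big(w(x+y)-W_*\big)_+\le kxWW_*\le k\min(W^qW_*,\,WW_*^q).\tag{12}$$
In particular, $K(w(x+y)+W+W_*)\le CW^qW_*^q$. So $wQ(f)$ and $wQ(h)$ are bounded in $L^1$, and the integrals below converge absolutely.

**Step 2: the chain rule.** Fix $t$. By Lemma 4, for $s\le t$,
$$\hat f(s):=S(t,s)f(s)=S(t,0)f_0+\int_0^sS(t,\tau)Q(f(\tau))\,d\tau,$$
and likewise for $\hat h$. For a.e. $v$, these formulas define non-negative absolutely continuous functions of $s$.

We apply the ordinary chain rule to $\Phi(\hat f,\hat h)$. The origin causes no difficulty: at almost every time at which $\hat f=\hat h=0$, the derivatives of $\hat f$, $\hat h$ and $\Phi(\hat f,\hat h)$ all vanish. By (S1), the result is that $\Phi(f,h)$ satisfies (5) with source
$$\mathcal R=\ell_r(Q(f),Q(h)).$$
It therefore satisfies (4). Take $\phi=\min(w,R)$, note that $g\phi'\le2Aw$, and let $R\to\infty$. This gives
$$\mathcal H(t)\le\mathcal H(0)+\int_0^t\big(2A\mathcal H+\langle w,\mathcal R\rangle\big)ds .\tag{13}$$

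**Step 3: the collision term.** Fix a time and $(x,y)\in\Delta$. We now write $r=r(x)$, $r_*=r(y)$ and $P=\rho(x)\rho(y)$. Let $F=f(x)f(y)$ and $H=h(x)h(y)$, and put
$$\Gamma=\Phi(F,H),\qquad\ell=\ell_r(F,H),\qquad\ell_*=\ell_{r_*}(F,H).$$
By the definition of $Q$ and (9),
$$\begin{aligned}\langle w,\mathcal R\rangle&=\iint_\Delta K\big[w(x+y)\,\ell_{r(x+y)}(F,H)-W\ell-W_*\ell_*\big]\\&\le\iint_\Delta K\big[(w(x+y)-W_*)\Gamma+W_*(\Gamma-\ell_*)-W\ell\big].\end{aligned}\tag{14}$$
We have $F+H=P(1+rr_*)/2$ and $F-H=P(r+r_*)/2$. Therefore
$$\ell=\frac P2\big(r^2+rr_*(2-r^2)\big),\qquad \Gamma-\ell=\frac P2\,\frac{r_*^2(1-r^2)^2}{1+rr_*}\le Pr_*^2 .$$
The last inequality uses $1+rr_*\ge1-|r|$. If $F+H=0$, then $\Gamma=\ell=0$ and the inequality is trivial. Using also the symmetric formulas and $\Gamma\ge0$, we get
$$\Gamma\le2P(r^2+r_*^2),\qquad\Gamma-\ell_*\le Pr^2,\qquad-\ell\le P\min(r_*^2,|rr_*|).\tag{15}$$

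Let $E=WW_*^qr^2+W^qW_*r_*^2$, and note that $(WW_*)^{(q+1)/2}|rr_*|\le E/2$. By (11), (12) and (15), the three terms in the last integrand of (14) are at most $2kPE$, $kPE$ and $kPE$, respectively. Hence
$$\langle w,\mathcal R\rangle\le4k\iint_\Delta PE=4k\,\langle w^q,\rho\rangle\,\mathcal H .$$

**Step 4: conclusion.** By (13) and Gronwall's lemma,
$$\mathcal H(t)\le C\mathcal H(0)\le C\langle w,|f_0-h_0|\rangle .$$
Since $b^2/w\le w^{2q-3}\le w^q$, the Cauchy–Schwarz inequality gives
$$\langle b,|f-h|\rangle^2\le\langle w^q,\rho\rangle\,\mathcal H .$$
This proves the stability estimate and uniqueness. Existence follows from Theorem 1. ∎

## 5. Proof of Theorem 3

We construct a countable reaction network with two solutions, and then realise it as a coagulation equation. Two devices come from Norris's example [N]: passing to the limit in truncated chains, and encoding species by rationally independent sizes. The mechanism here is different. Each level takes a majority vote and uses the result to bias the next level.

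### 5.1 A reaction network

For $n\ge0$, choose odd integers $N_n\ge10^{10}$ and numbers $\alpha_n>0$, and put $t_n=32^{-n}$. For $n\ge1$, define
$$\varepsilon_n=\frac{100}{\sqrt{N_{n-1}}}\le10^{-3},\qquad\kappa_n=\frac{N_n}{\alpha_nt_n},\qquad d_n=\frac{\varepsilon_n}{\kappa_nt_n},\qquad L_n=\Big\lceil\frac{8N_n\alpha_{n-1}}{\alpha_n}\Big\rceil .$$

There are two kinds of species.

- The *signals* are $U_n^+$ and $U_n^-$, for $n\ge0$.
- The *detectors* are $D_n(i,j,l)$, for $n\ge1$ and integers $i,j,l\ge0$. Either $i+j<N_n$ and $l=0$, or $i+j=N_n$ and $l\le L_n$.

The reactions of level $n$ all have rate constant $\kappa_n$. They are
$$\begin{aligned}
D_n(i,j,0)+U_n^+&\to D_n(i+1,j,0)&&(i+j<N_n),\\
D_n(i,j,0)+U_n^-&\to D_n(i,j+1,0)&&(i+j<N_n),\\
D_n(i,j,l)+U_{n-1}^-&\to D_n(i,j,l+1)&&(i+j=N_n,\ i>j,\ l<L_n),\\
D_n(i,j,l)+U_{n-1}^+&\to D_n(i,j,l+1)&&(i+j=N_n,\ i<j,\ l<L_n).
\end{aligned}$$
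A detector thus samples $N_n$ signals of level $n$. It then absorbs up to $L_n$ signals of level $n-1$ whose sign lost the vote.

We use mass-action kinetics: a reaction proceeds at its rate constant times the concentrations of its two reactants. Initially, $U_n^+$ and $U_n^-$ each have concentration $\alpha_n$, $D_n(0,0,0)$ has concentration $d_n$, and all other species are absent. Each differential equation has finitely many terms. The total concentration of detectors of level $n$ remains $d_n$.

Let $u_n^\pm$ be the concentration of $U_n^\pm$.

**Proposition 6.** *The network has a global non-negative solution such that $u_n^+(t)>u_n^-(t)$ for all $n\ge0$ and $t\ge t_n/8$.*

The network and its initial state are invariant under the exchange $+\leftrightarrow-$, $i\leftrightarrow j$. So there is also a solution with the opposite inequalities.

*Proof.* Keep only the species of levels $n\le m$, and replace $u_m^-(0)$ by $\alpha_m/2$. This finite system has a global non-negative solution, because the signals decrease and the detector totals are conserved.

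Let $P_n^0$ be the total concentration of detectors of level $n$ with $i+j<N_n$. Let $P_n^\pm$ be the total concentration of those with $i+j=N_n$, $\pm(i-j)>0$ and $l<L_n$. Omitting terms from absent levels, we have
$$\dot u_n^\pm=-\big(\kappa_nP_n^0+\kappa_{n+1}P_{n+1}^\mp\big)u_n^\pm .\tag{16}$$
Hence $0<u_n^\pm\le\alpha_n$, and $\theta_n=\log(u_n^+/u_n^-)$ satisfies
$$\dot\theta_{n-1}=\kappa_n(P_n^+-P_n^-),\qquad\theta_{n-1}(0)=0\qquad(1\le n\le m).\tag{17}$$
We prove by downward induction that
$$\theta_n\ge0\ \text{ on }[0,\infty),\qquad\theta_n\ge\varepsilon_{n+1}/2\ \text{ on }[t_n/8,\infty).\tag{18}$$
This holds for $n=m$, since $\theta_m\equiv\log2$. Assume it holds for some $n\ge1$, and write $N=N_n$.

*The vote.* Regard the signal concentrations as given functions of time. The equations for the detectors of level $n$, divided by $d_n$, are then the forward equations of a finite-state Markov chain.

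The first $N$ jumps of this chain can be realised as follows. Take the points $\tau_1<\tau_2<\cdots$ of a Poisson process with intensity $\kappa_n(u_n^++u_n^-)$, setting $\tau_i=\infty$ if there are fewer than $i$ points. Given these times, attach independent signs $\pm1$ with means $\tanh(\theta_n(\tau_i)/2)$. On $\{\tau_N<\infty\}$, let $\Sigma$ be the sum of the first $N$ signs. It is non-zero because $N$ is odd.

By (18), all the conditional means are non-negative. A monotone coupling with fair signs gives $\mathbb E[\operatorname{sgn}\Sigma\mid(\tau_i)]\ge0$. Thus the measures on $[0,\infty)$ defined by
$$\nu^\pm(ds)=\mathbb P(\tau_N\in ds,\ \pm\Sigma>0)$$
satisfy $\nu^+\ge\nu^-$.

By (16), for $t\le2t_n$,
$$u_n^\pm(t)\ge u_n^\pm(0)\,e^{-2\varepsilon_n-64\varepsilon_{n+1}}\ge\tfrac23u_n^\pm(0).$$
On this interval the Poisson intensity therefore lies between $N/t_n$ and $2N/t_n$. The number of points in $[0,t_n/8]$ has mean at most $N/4$. The number in $[0,2t_n]$ has mean between $2N$ and $4N$.

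By Chebyshev's inequality, with probability at least $1-8/N$, we have $\tau_N\le2t_n$ and at most $N/2$ points lie in $[0,t_n/8]$. On this event, (18) gives
$$\mathbb E[\Sigma\mid(\tau_i)]\ge\frac N2\tanh\frac{\varepsilon_{n+1}}4\ge\frac{N\varepsilon_{n+1}}{10}=10\sqrt N .$$
The conditional variance is at most $N$, so $\mathbb P(\Sigma<0\mid(\tau_i))\le1/100$ on this event. Off this event, the conditional mean of $\operatorname{sgn}\Sigma$ is still non-negative. Consequently,
$$(\nu^+-\nu^-)([0,2t_n])\ge0.98\,(1-8/N)\ge\tfrac12 .\tag{19}$$

*The effect on the next level.* Let
$$\Pi(\lambda)=e^{-\lambda}\sum_{l=0}^{L_n-1}\frac{\lambda^l}{l!},\qquad\lambda^\pm(s,t)=\kappa_n\int_s^tu_{n-1}^\pm(\tau)\,d\tau .$$
The function $\Pi$ is decreasing and $1$-Lipschitz. Markov's inequality gives $\Pi(\lambda)\ge1-\lambda/L_n$.

A detector that completes its vote at time $s$ with result $\pm$ still has $l<L_n$ at time $t$ with probability $\Pi(\lambda^\mp(s,t))$. Hence $P_n^\pm(t)=d_n\int_0^t\Pi(\lambda^\mp(s,t))\,\nu^\pm(ds)$, and (17) becomes
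$$\frac{\dot\theta_{n-1}(t)}{\kappa_nd_n}=\int_0^t\Pi(\lambda^-)\,d(\nu^+-\nu^-)+\int_0^t\big(\Pi(\lambda^-)-\Pi(\lambda^+)\big)\,d\nu^- .\tag{20}$$

The first integral is non-negative. Put $\eta=\max(-\theta_{n-1},0)$. Since $u_{n-1}^--u_{n-1}^+\le\alpha_{n-1}\eta$, the second integral is at least $-\kappa_n\alpha_{n-1}\int_0^t\eta$. Integrating (20) gives $\eta(t)\le C_nt\int_0^t\eta$, so $\eta\equiv0$ by Gronwall's lemma. It follows that $\lambda^-\le\lambda^+$. Both integrals in (20) are then non-negative, and $\theta_{n-1}$ is non-decreasing.

For $t\in[2t_n,4t_n]$ we have $\lambda^-\le4t_n\kappa_n\alpha_{n-1}\le L_n/2$, so $\Pi(\lambda^-)\ge1/2$. By (19) and (20), $\dot\theta_{n-1}\ge\kappa_nd_n/4$ on this interval. Therefore $\theta_{n-1}(4t_n)\ge\varepsilon_n/2$. Since $4t_n=t_{n-1}/8$, this proves (18) for $n-1$.

*The limit $m\to\infty$.* For each fixed species, the concentration and its derivative are bounded independently of $m$. A diagonal subsequence converges locally uniformly to a solution of the full network, with the symmetric initial state. By (16), $u_n^-$ remains positive in the limit. By (18), $u_n^+\ge e^{\varepsilon_{n+1}/2}u_n^-$ for $t\ge t_n/8$. ∎

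### 5.2 Realising the network

Put $B_n=2(N_n+L_n)$. Suppose we are given positive sequences $(\sigma_n)_{n\ge0}$ and $(Z_n)_{n\ge1}$ such that
$$\sigma_n\text{ is constant or decreases to }0,\qquad Z_n\to0\text{ or }Z_n\to\infty,\qquad B_n\sigma_{n-1}\le Z_n .\tag{21}$$

**Sizes.** Choose numbers
$$\xi_n^\pm\in\big(\sigma_n,(1+2^{-n})\sigma_n\big),\qquad\zeta_n\in(Z_n,2Z_n),$$
so that the whole family is linearly independent over $\mathbb Q$. Give $U_n^\pm$ the size $\xi_n^\pm$, and $D_n(0,0,0)$ the size $\zeta_n$. Call these species *primary*. Every species $X$ is a specified finite sum of primary species, and we define its size $v_X$ additively.

The sizes are distinct by linear independence. By (21), detectors of level $n$ have sizes in $(Z_n,3Z_n)$. The only accumulation points of the sizes are $\lim\sigma_n$ and $\lim Z_n$, and neither of these is a size. So there are pairwise disjoint open intervals $O_X\ni v_X$. We take them inside $(\sigma_n,2\sigma_n)$ for signals of level $n$, and inside $(Z_n,3Z_n)$ for detectors of level $n$.

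For primary $X$, let $I_X$ be a compact interval of positive length centred at $v_X$. For other $X$, let $I_X$ be the corresponding Minkowski sum. Each primary species is a constituent of only finitely many species, so we can choose the lengths small enough that $I_X\subset O_X$ for all $X$. Every reaction $X'+X''\to X$ satisfies $I_{X'}+I_{X''}=I_X$.

**The kernel.** Let $\kappa_{XX'}=\kappa_{X'X}$ be the rate constant of the reaction between $X$ and $X'$, or $0$ if there is none. Choose $\chi_X\in C_c^\infty(O_X)$ with $0\le\chi_X\le1$ and $\chi_X=1$ on $I_X$. Define
$$K(x,y)=\sum_{X,X'}\kappa_{XX'}\,\chi_X(x)\chi_{X'}(y).$$
Every reaction involves a detector, and $Z_n$ tends to $0$ or $\infty$. So the sum is locally finite on $(0,\infty)^2$, and $K$ is smooth. If $x\le y$ and $K(x,y)\ne0$, then for some $n\ge1$,
$$x<2\sigma_{n-1},\qquad Z_n<y<3Z_n,\qquad K(x,y)\le\kappa_n .\tag{22}$$

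**The solutions.** Suppose that $K$ satisfies (K) and that
$$\sum_n\alpha_n\big(\sigma_n^{-q\beta}+\sigma_n^p\big)+\sum_nd_n\big(Z_n^{-q\beta}+Z_n^p\big)<\infty .\tag{23}$$
Let $(z_X)$ be the concentrations in either of the two network solutions. Define densities $c_X$ by
$$\partial_tc_X=\sum_{X'+X''\to X}\kappa_{X'X''}\,c_{X'}*c_{X''}-c_X\sum_{X'}\kappa_{XX'}z_{X'},\qquad c_X(0)=z_X(0)\frac{\mathbf 1_{I_X}}{|I_X|},$$
where each reaction is counted once. We solve these equations first for the signals, and then for the detectors by induction on $i+j+l$. At each stage the equation is linear in $c_X$. The same induction shows that $c_X\ge0$, that $c_X$ is supported in $I_X$, and that $\int c_X\,dv=z_X$.

By (23), the series $c=\sum_Xc_X$ converges in $L^1_{-q\beta,p}$, uniformly in time. So $c\in C([0,\infty);L^1_{-q\beta,p})$. Since $p,q\ge1$ and $K\le kb(x)b(y)$, the integral $\iint Kcc$ is bounded in time. Testing the equations for the $c_X$ against a bounded $\phi$ and summing gives (2) with $g=0$. Mass is conserved by Lemma 5.

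The two network solutions give the same $c_0$. For any $t>0$, choose $n$ with $t_n/8\le t$. By Proposition 6, the two resulting densities have different integrals over $I_{U_n^+}$ at time $t$.

### 5.3 Choice of parameters

It remains to arrange (21), (K) and (23). Let $\Lambda_n=2^{n^2}$. Write $x_n\approx\Lambda_n^e$ if $\log_2x_n=en^2+O(n)$. This relation is unchanged by a shift of the index, and it implies $\sum x_n<\infty$ when $e<0$. Recall that $d_n=\varepsilon_n\alpha_n/N_n$.

**Case (a).** Take
$$N_n=10^{10}\Lambda_n+1,\qquad\alpha_n=2^{-n},\qquad\sigma_n=1,\qquad Z_n=\kappa_n=64^nN_n .$$
Then $B_n=34N_n\le Z_n$ for $n\ge1$, so (21) holds. By (22), $K(x,y)\le\max(x,y)$, which implies (K). We have $Z_n\approx\Lambda_n$ and $d_n\approx\Lambda_n^{-3/2}$, so $d_nZ_n^p\approx\Lambda_n^{p-3/2}$. Hence (23) holds for all $p<3/2$ and all $q$. All sizes exceed $1$.

In the remaining two cases, take
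$$N_n=10^{10}+1,\qquad\alpha_n=\Lambda_n^{-1},\qquad\sigma_{n-1}=\kappa_n^{-\vartheta/\beta}/B_n,$$
with $\vartheta\in(0,1)$ chosen below. Then $\sigma_n$ decreases to $0$, and
$$\kappa_n\approx\Lambda_n,\qquad d_n\approx\Lambda_n^{-1},\qquad B_n\approx\Lambda_n^0,\qquad\alpha_n\sigma_n^{-q\beta}\approx\Lambda_n^{q\vartheta-1}.$$
In (22) we have $a(x)\ge\kappa_n^\vartheta$.

**Case (b).** Take $\vartheta=1/2$ and $Z_n=\kappa_n^{-1/(2\beta)}$. Then (21) holds. In (22), $b(y)\ge3^{-\beta}\kappa_n^{1/2}$, so (K) holds with $k=3^\beta$. The terms of both series in (23) are $\approx\Lambda_n^{q/2-1}$. They are summable because $q<2$.

**Case (c).** Choose $\vartheta$ with $1-1/p<\vartheta<1/q$, and take $Z_n=\kappa_n^{1-\vartheta}$. Then (21) holds. In (22), $b(y)\ge\kappa_n^{1-\vartheta}$, so (K) holds with $k=1$. The terms of the two series in (23) are $\approx\Lambda_n^{q\vartheta-1}$ and $\approx\Lambda_n^{p(1-\vartheta)-1}$. Both exponents are negative.

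This proves Theorem 3. ∎

## 6. The discrete equation

Consider Smoluchowski's equation on the positive integers. Solutions are defined as in Section 1, with $g=0$ and with sums in place of size integrals. In sums over $\Delta$, the diagonal is included with weight $1/2$.

**Theorem 7.** *If $K(i,j)\le C(i+j)$ and $\sum_i i^{3/2}c_i(0)<\infty$, there is at most one solution. For each $1\le p<\sqrt{3/2}$, there is a kernel $K(i,j)\le i+j$ with two distinct global mass-conserving solutions that have the same datum and bounded moments of order $p$.*

*Proof.* The proofs of Lemma 5 and Theorem 2 apply to sums, with $\beta=0$ and $S(t,s)$ equal to the identity. This gives the first assertion.

For the second, choose $e$ with $p<e<\sqrt{3/2}$. Use the network of Section 5.1 with $N_n=10^{10}\Lambda_n+1$ and $\alpha_n=\Lambda_n^{-e}$. The $B_n$ are strictly increasing even integers, and
$$B_n\approx\Lambda_n,\qquad\kappa_n\approx\Lambda_n^{1+e},\qquad d_n\approx\Lambda_n^{-e-3/2}.$$
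Put $Z_0=0$, and let $Z_n$ be the least odd integer exceeding $\max(\kappa_n,3B_{n+1}^2,2Z_{n-1})$. Since $e>1$, we have $Z_n\approx\Lambda_n^{1+e}$.

Give $U_n^\pm$ the size $4B_{n+1}\pm2(-1)^n$. These are distinct even integers. Give $D_n(0,0,0)$ the size $Z_n$. By additivity, $D_n(i,j,l)$ has the odd size
$$Z_n+\big[4(i+j)B_{n+1}+4lB_n\big]+2(-1)^n\big(i-j+l\operatorname{sgn}(i-j)\big).$$
This size lies in $[Z_n,2Z_n]$, so it determines $n$. The term in square brackets is an increasing function of $i+j+l$, with gaps at least $4B_n$. The last term has modulus at most $B_n$. The size therefore determines $i+j+l$, hence $i+j$ and $l$, and then $i-j$. So all species have distinct sizes.

Set $K(v_X,v_{X'})=\kappa_{XX'}$, and $K=0$ elsewhere. Since $\kappa_n\le Z_n$, we have $K(i,j)\le i+j$. The two network solutions are then solutions of the discrete equation. Their moments of order $p$ are bounded, because
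$$\alpha_nB_{n+1}^p\approx\Lambda_n^{p-e},\qquad d_nZ_n^p\approx\Lambda_n^{p(1+e)-e-3/2},$$
and $p(1+e)-e<e^2<3/2$. They conserve mass by the discrete form of Lemma 5. ∎

We do not settle the discrete problem for $\sqrt{3/2}\le p<3/2$. We also do not claim that the moment assumption in Theorem 1 is optimal.
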